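\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newcommand{\crn}{\mathrm{cr}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}

\title{$K_6$-free graphs with three crossings are $5$-choosable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graphs with at most two crossings are known to be $5$-choosable, while $K_6$ has three crossings and is not.
We prove that $K_6$ is the only obstruction: a graph with crossing number at most three is $5$-choosable
if and only if it does not contain $K_6$. The main tool is a version of Thomassen's theorem, with lists
of size three on one face, for graphs with a crossing.
\end{abstract}

\section{Introduction}

Graphs are finite and, unless we say otherwise, simple. We write $\crn(G)$ for the \emph{crossing number} of a graph $G$.
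As usual, in our drawings two crossing edges have four distinct ends, which we call the \emph{ends of the crossing}.
Given a list $L(v)$ of colors for each vertex $v$, an \emph{$L$-coloring} is a proper coloring in which every vertex
gets a color from its list. A graph is \emph{$k$-choosable} if such a coloring exists whenever all lists have size at least $k$.

Thomassen~\cite{T94} proved that planar graphs are $5$-choosable. Dvo\v{r}\'ak, Lidick\'y and \v{S}krekovski~\cite{DLS} and,
independently, Campos and Havet~\cite{CH} extended this to graphs with two crossings. Campos and Havet also dealt with
graphs that become planar after deleting one edge. Dvo\v{r}\'ak, Lidick\'y and Mohar~\cite{DLM} allowed any number of crossings,
provided that they are pairwise at distance at least $15$. On each surface there are only finitely many minimal graphs that are not
$5$-choosable~\cite{PT18}, and on the projective plane $K_6$ is the only one~\cite{BMS}.

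More is known for ordinary coloring. Oporowski and Zhao~\cite{OZ} showed that $K_6$-free graphs with at most three crossings
are $5$-colorable. Erman et al.~\cite{EHLP} raised the bound to four and showed that it cannot be raised to five.
This led to the following question.

\begin{problem}[\cite{DLS}]\label{prob}
Are all $K_6$-free graphs of crossing number at most four $5$-choosable?
\end{problem}

As far as we know, the question has been open already for three crossings. We settle this case, and so obtain the list version
of the theorem of Oporowski and Zhao.

\begin{theorem}\label{thm-main}
A graph $G$ with $\crn(G)\le 3$ is $5$-choosable if and only if it does not contain $K_6$.
\end{theorem}

Along the way we prove a common generalization of the two results of Campos and Havet. Since $\crn(K_6-e)=2$, its bound is best possible.

\begin{theorem}\label{thm-edge}
If a graph $G$ has an edge $e$ with $\crn(G-e)\le 1$, then $G$ is $5$-choosable.
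\end{theorem}

As in~\cite{DLS,CH}, we color a short path joining two crossings so that every other vertex keeps three colors;
colorings of this kind were used earlier in~\cite{BMS}. The new ingredient is Theorem~\ref{thm-face}, which colors the rest
of the graph although it still has a crossing.

We do not settle Problem~\ref{prob} for four crossings. There, two crossings would remain after the path is deleted, and a short
separating cycle could have two crossings on each side. Our arguments cover neither situation.

\section{List coloring of graphs with one crossing}

We rely on the following four results.

\begin{theorem}[Thomassen~\cite{T94}]\label{thm-thom}
Let $F$ be a face of a plane graph $G$. Suppose that the ends of one edge of $F$ are precolored with distinct colors,
the other vertices of $F$ have lists of size at least three, and all remaining vertices have lists of size at least five.
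Then the precoloring extends to $G$.
\end{theorem}

The \emph{deficit} of a list assignment $L$ is $\sum_v\max\{0,3-|L(v)|\}$.

\begin{theorem}[Postle and Thomas~\cite{PT15}]\label{thm-pt}
Let $F$ be a face of a plane graph $G$. If the vertices not on $F$ have lists of size at least five and the deficit of $L$
is at most two, then $G$ is $L$-colorable.
\end{theorem}

The case of two lists of size two is the main result of~\cite{PT15}, and the other cases follow from Theorem~\ref{thm-thom}.
In~\cite{PT15} the face is bounded by a cycle. This is no restriction, since a plane graph with at least three vertices can be made
$2$-connected by adding edges without removing any vertex from $F$.

\begin{theorem}[Thomassen~\cite{T07}, see {\cite[Lemma 2.3]{PT15}}]\label{thm-wheel}
Let $G$ be a plane graph with outer cycle $C$, and let $uxw$ be a subpath of $C$. Suppose that the other vertices of $C$ have lists of
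size at least three and the inner vertices have lists of size at least five. If no path from $u$ to $w$ consists only of neighbors of
$x$ lying on $C$, then at most one coloring of $uxw$ fails to extend to $G$.
\end{theorem}

\begin{theorem}[Dvo\v{r}\'ak, Lidick\'y and \v{S}krekovski~\cite{DLS}]\label{thm-dls}
If $\crn(G)\le2$, then $G$ is $5$-choosable. If $\crn(G)\le 1$, a triangle of $G$ is properly precolored and all other vertices have
lists of size at least five, then the precoloring extends to $G$.
\end{theorem}

When some vertices have been colored, an uncolored vertex \emph{loses} the colors of its list that appear on its neighbors.
Its other colors are \emph{available}, and the deficit refers to the available colors of the uncolored vertices.
An assignment of colors to a cycle, proper or not, \emph{extends} to a set $U$ of other vertices if $G[U]$ can be colored from the available colors.

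\begin{lemma}\label{lem-triangle}
Let $C$ be a cycle of length two or three in a drawing of a multigraph, with no edge of $C$ crossed. Let $U$ be the set of vertices
on one side of $C$. If this side contains at most one crossing and the vertices of $U$ have lists of size at least five, then every
assignment of colors to $C$ extends to $U$.
\end{lemma}
\begin{proof}
Subdividing an edge if needed, assume that $C$ is a triangle. Give its vertices three new colors. Let the new list of $v\in U$ consist of
its available colors and the new colors of its neighbors on $C$, and apply Theorem~\ref{thm-dls}.
\end{proof}

\begin{lemma}\label{lem-four}
Let $G$ be a plane graph with lists of size at least three on a face $F$ and at least five elsewhere. Let $v$ lie on $F$ or have
a neighbor on $F$. Then $G$ remains colorable after any one color is removed from $L(v)$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm-pt} we may assume that $v$ is not on $F$. We also assume that $G$ is $2$-connected, and use induction on the number of vertices.
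If $F$ has a chord, color the side containing $v$ by induction and the other side by Theorem~\ref{thm-thom}.
Otherwise color and delete a neighbor of $v$ on $F$. Only its two neighbors along $F$ contribute to the deficit, so Theorem~\ref{thm-pt} applies.
\end{proof}

We use two ways of coloring vertices without increasing the deficit; both appear in some form in~\cite{DLS} or~\cite{CH}.
An uncolored vertex is \emph{tight} if it has at most three available colors. A vertex $x$ is colored \emph{safely} if no tight vertex
loses a further color. This is possible if $x$ has at least four available colors and at most one tight neighbor, and also if $x$ has an
available color and no tight neighbor. The second way colors two vertices at once.

\begin{lemma}\label{lem-pair}
Let $x$ and $z$ be non-adjacent uncolored vertices with $r$ and $s$ available colors. Let $t_1,\ldots,t_k$ be other uncolored vertices,
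each with at most five available colors. If $6k<rs$, then $x$ and $z$ can be colored so that each $t_i$ loses at most one further color.
If each $t_i$ has at most four available colors, then $4k<rs$ suffices.
\end{lemma}
\begin{proof}
If some color is available at both $x$ and $z$, use it on both. Otherwise each $t_i$ rules out at most $2\cdot3$ of the $rs$
colorings, and at most $2\cdot2$ in the second case.
\end{proof}

A drawing is \emph{framed} if it arises from a plane graph $H$, its \emph{skeleton}, by drawing both diagonals in some faces bounded by
$4$-cycles. These faces are the \emph{kites}. We identify a face with its boundary. If no edge of a drawing is crossed twice, then we can
make it framed by adding four uncrossed edges closely around each crossing, possibly creating parallel edges.

\begin{observation}\label{obs-face}
Let $G$ be framed with skeleton $H$, and let $H[S]$ be connected. Then $S$ lies in a single face of $G-S$. Every vertex of $G-S$ with a
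neighbor in $S$ is on this face, unless all its edges to $S$ are diagonals of kites having only one vertex in $S$.
\end{observation}

\begin{observation}\label{obs-path}
Let $H$ be a plane graph in which every triangle bounds a face. If $xyz$ is a path and $y$ has degree at least five, then $x$, $y$ and $z$
have at most one common neighbor.
\end{observation}

Indeed, two common neighbors would give four triangular faces surrounding $y$.

Let $H$ be a plane graph with more than five vertices in which every triangle bounds a face. A face $X$ bounded by a $4$-cycle $abcd$ is
\emph{regular} if each edge of $X$ lies in a triangle and every other $4$-cycle containing an edge of $X$ has a chord.
In this case $a$ and $b$ have a unique common neighbor $y_{ab}$ in $H$, and we call $y_{ab}$, $y_{bc}$, $y_{cd}$ and $y_{da}$ the \emph{apexes} of $X$.
The cycle $X$ has no chord, as otherwise $H$ would have four vertices. So a vertex outside $X$ adjacent to $a$ and $c$ would also be adjacent to $b$
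and $d$, and $H$ would have five vertices. This gives the following fact, which we use repeatedly.

\begin{observation}\label{obs-opp}
No vertex outside a regular face $X$ is adjacent in $H$ to two opposite vertices of $X$. Hence such a vertex has at most two neighbors in $X$,
and if it has two, then it is an apex of $X$.
\end{observation}

The next lemma shows how to finish a path at a regular face. Distances are always measured in the skeleton.

\begin{lemma}\label{lem-end}
Let $G$ be framed, and let $X$ be a regular face of its skeleton $H$, not necessarily a kite. Suppose that each vertex at distance one from $X$ is in
no kite and has degree at least five, and that at least two vertices are at distance two or more from $X$. Let $q$ be at distance two from $X$.
\begin{enumerate}
\item[(i)] There are a neighbor $p$ of $q$ and a labeling $X=abcd$ such that either
\begin{enumerate}
\item[(A)] $a$ is the only neighbor of $p$ in $X$, or
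\item[(B)] $p=y_{ab}$, and $q$, $p$ and $b$ have no common neighbor.
\end{enumerate}
\item[(ii)] Fix any such $p$ and labeling. Suppose that the vertices at distance at most one from $X$ have lists of size five, and that $p$ is the
only colored one among them. If every tight neighbor of $a$ or $b$ is adjacent to both $q$ and $p$, then $a$ and $b$ can be colored safely.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that (i) fails, and let $N\ne\emptyset$ be the set of neighbors of $q$ at distance one from $X$. As (A) fails, $N$ consists of apexes.
If $y_{ab}\in N$, then $q$, $y_{ab}$ and $b$ have a common neighbor, as (B) fails. This neighbor is in $N$, so it is $y_{bc}$.
Going around $X$, we see that the four apexes form a cycle and are adjacent to $q$. Since triangles bound faces, $H$ consists only of $X$, its apexes and $q$.
This contradicts the assumptions.

For (ii), note that $a$ has at least four available colors, and at most one tight neighbor by Observation~\ref{obs-path}. Color it safely.
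The vertices $c$ and $d$ are not adjacent to $p$, so they are not tight. Hence a tight neighbor $t$ of $b$ is either $y_{ab}$, or is
adjacent to $q$ and $p$ but not to $a$. In case (A) the latter is impossible, since the cycle $pabt$ would have no chord. So $b$ has at most one tight
neighbor and at least four available colors. In case (B), $b$ has no tight neighbor and at least three available colors.
\end{proof}

We can now prove the main tool. A related theorem in~\cite{DLM} allows many distant crossings and a precolored path, but it requires the edges
joining two vertices with lists of size three to be far apart. We need to allow all lists on the face to have size three.

\begin{theorem}\label{thm-face}
Let $G$ be a graph drawn in the plane with at most one crossing, and let $F$ be a face of the drawing. Suppose that $|L(v)|\ge3$ for each vertex $v$ on $F$,
and $|L(v)|\ge5$ for all other vertices. Then $G$ is $L$-colorable, except possibly when there is a crossing whose four ends have the same list of size three.
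\end{theorem}

\begin{proof}
Let $G$ be a counterexample with as few vertices as possible, drawn with $F$ as the outer face. By Theorem~\ref{thm-thom} there is a crossing.
Adding or redrawing four edges, we may assume that $G$ is framed, with skeleton $H$ and kite $X=abcd$. Add as many uncrossed edges as possible while keeping
$G$ simple and removing no vertex from $F$. Neither $ac$ nor $bd$ can be redrawn in another inner face, again by Theorem~\ref{thm-thom}.
Hence $H$ is $2$-connected and its inner faces other than $X$ are triangles.

\begin{claim}\label{cl-basic}
The cycle $F$ has no chord in $H$, every triangle of $H$ bounds an inner face, and every inner vertex has degree at least five in $G$.
\end{claim}
\begin{proof}
Given a chord, color the side containing $X$ by minimality and the other side by Theorem~\ref{thm-thom}. Given a triangle with vertices inside, delete them,
color the rest by minimality, and use Lemma~\ref{lem-triangle}. An inner vertex of degree at most four can be colored last.
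\end{proof}

If all vertices of $X$ are on $F$, then $G=K_4$, which is colorable by the assumption on the lists. So $X$ has an inner vertex, and we may assume
that the lists have size exactly three on $F$ and exactly five elsewhere. By Observation~\ref{obs-face} and Theorem~\ref{thm-pt}, it suffices to color,
with deficit at most two, a set that is connected in $H$ and contains two consecutive vertices of $X$ and a vertex of the outer face.

Let $x$ be an inner vertex joined to $F$ by at least two edges of $H$. These edges cut the disk bounded by $F$ into sectors. Let $uxw$ be the path that separates the
sector containing $X$ from the other sectors. The \emph{wing} of $x$ is the subgraph of $H$ drawn in the other sectors, including their boundaries.
If $uw\in E(H)$, then the wing is just the triangle $uxw$, by Claim~\ref{cl-basic}. Otherwise we call $x$ \emph{wide}.
Thus an inner vertex that is not wide is adjacent in $H$ to at most two vertices of $F$, and these are consecutive.

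\begin{claim}\label{cl-wing}
If $x$ is wide, then there is a set $B_x$ of at most three colors such that every coloring of the path $uxw$ in which $u$ or $x$ has a color outside $B_x$
extends to the wing.
\end{claim}
\begin{proof}
Let $t\neq w$ be the neighbor of $u$ along $F$ in the wing. If $t$ is not adjacent to $x$, then Theorem~\ref{thm-wheel} applies, because $F$ has no chord.
Let $B_x$ consist of the colors used by the exceptional coloring, if there is one.

If $t$ is adjacent to $x$, then $u$ has no further neighbors in the wing. Put $B_x=L(t)$ and delete $u$. If the color of $u$ is in $L(t)$, then the color of $x$ is not,
and we replace the former by the latter in $L(t)$. Now apply Theorem~\ref{thm-thom} with the precolored edge $xw$.
\end{proof}

So once $x$ has a color outside $B_x$, we may \emph{discard} its wing, that is, delete all vertices of the wing except $u$, $x$ and $w$. This puts $x$ on the outer face.

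\begin{claim}\label{cl-on}
No vertex of $X$ lies on $F$ or is wide.
\end{claim}
\begin{proof}
Suppose first that two opposite vertices, say $a$ and $c$, lie on $F$. We may assume that $b$ is inner. Then $b$ is wide with $u=a$ and $w=c$; let $W$ be its wing.
Fix two colors $\beta_1,\beta_2\in L(b)\setminus B_b$ and give $c$ a color different from both. Color $a$ with $\beta_1$ or $\beta_2$ if possible,
and with any available color otherwise. By Theorem~\ref{thm-thom}, this coloring of the edge $ac$ extends to the plane graph $G-(V(W)\setminus\{a,c\})$.
If $a$ got $\beta_1$ or $\beta_2$, give $b$ any available color. Otherwise one of $\beta_1$ and $\beta_2$ is available at $b$, and we use it.
In both cases Claim~\ref{cl-wing} completes the coloring.

If exactly two consecutive vertices of $X$ lie on $F$, color them arbitrarily. The deficit is at most two, since $F$ has no chord.

Suppose that $a$ is the only vertex of $X$ on $F$. We show that any color of $a$ extends to $G$. If $a$ is the only neighbor of $b$ on $F$, color $b$ arbitrarily.
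Otherwise the wing of $b$ is cut off by a path $abw$. If $b$ is wide, give it a color outside $B_b$ and discard the wing. If not, give it a color outside $L(w)$.
In each case at most two remaining vertices of $F$ lose a color, and each loses only one. So the deficit is at most two.

Finally, suppose that $X$ is disjoint from $F$ and $a$ is wide. Give $a$ a color outside $B_a$ and discard its wing. The new outer cycle has no chord and meets $X$ only in $a$,
and triangles still bound inner faces. The previous paragraph used nothing else, so the coloring extends.
\end{proof}

\begin{claim}
The face $X$ is regular.
\end{claim}
\begin{proof}
By Claim~\ref{cl-on}, $H$ has more than five vertices and each edge of $X$ lies in a triangle. Let $abxz$ be a $4$-cycle of $H$ other than $X$ with no chord in $H$.
It has vertices inside. Delete them and color the rest by minimality. To extend the coloring, apply Theorem~\ref{thm-thom} to the subgraph induced by these vertices
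and the precolored edge $xz$.
\end{proof}

Let $x$ be an inner vertex with a neighbor $p$ on $F$. To \emph{anchor $x$ at $p$} means the following. If $x$ is wide, we give it a color outside $B_x$ and discard its wing.
Otherwise we give $x$ a color that is not in the list of its second neighbor on $F$, if it has one, and then we color $p$. In both cases the deficit is at most two.

\begin{claim}\label{cl-far}
No vertex of $X$ has a neighbor on $F$.
\end{claim}
\begin{proof}
Suppose first that an apex, say $y_{ab}$, lies on $F$. Give $a$ and $b$ distinct colors so that each avoids the list of its second neighbor on $F$, if it has one.
Then color $y_{ab}$. By Observation~\ref{obs-opp}, no vertex is adjacent to all three colored vertices, so the deficit is at most two.
Hence no vertex of $F$ has two neighbors in $X$.

Suppose next that $a$ has a neighbor $p$ on $F$ and $b$ has none. Anchor $a$ at $p$. The only possible tight neighbor of $b$ is $y_{ab}$, so $b$ can be colored safely.
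Thus, if the claim fails, all four vertices of $X$ have neighbors on $F$.

Let $y=y_{ab}$, and let $p$ and $q$ be neighbors on $F$ of $a$ and $b$, respectively. Suppose that $p$ is not adjacent to $y$. Anchor $a$ at $p$, and give $b$ an available color outside $L(q)$.
No inner vertex loses three colors. If $q$ is the only neighbor of $b$ on $F$, then the deficit is at most two. Otherwise let $q'$ be the second one.
In the plane graph $G-\{p,a,b\}$ the edge $qq'$ has the outer face on both sides. So it is a cut-edge, and it separates the two ends of the path $F-p$.
By Theorem~\ref{thm-pt} we can color first the component of $G-\{p,a,b\}-qq'$ containing $q'$, and then the rest. Indeed, each time the deficit comes only from one end of $F-p$
and one of $q$ and $q'$, and is at most two.

By symmetry, $y$ is therefore adjacent to every neighbor of $a$ or $b$ on $F$. Each of the edges $ay$ and $by$ lies in only two triangles of $H$, so $p$ and $q$ are the only such neighbors.
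Since $y$ has degree at least five, it is wide, and its wing is cut off by $pyq$. Give $y$ a color outside $B_y$ and discard the wing. Fix two available colors at $p$ and two at $q$.
Each of $a$ and $b$ has at least four available colors, so they can be given distinct colors avoiding the pairs fixed at $p$ and $q$, respectively.
No vertex is adjacent to all of $y$, $a$ and $b$, so the deficit is at most two.
\end{proof}

Let $m\ge2$ be the distance between $F$ and $X$, and let $p_0\ldots p_{m-2}$ be an initial segment of a shortest path from $F$ to $X$.
Apply Lemma~\ref{lem-end}(i) to $q=p_{m-2}$ and put $p_{m-1}=p$. Anchor $p_1$ at $p_0$, and then color $p_2,\ldots,p_{m-1}$ in order.
When we reach $p_i$, it has at least four available colors. A tight neighbor of $p_i$ is an inner vertex with two colored neighbors, and these must be $p_{i-2}$ and $p_{i-1}$.
By Observation~\ref{obs-path}, $p_i$ can be colored safely. In the same way, every tight neighbor of $a$ or $b$ is then adjacent to $q$ and $p$.
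So Lemma~\ref{lem-end}(ii) colors $a$ and $b$ safely. The deficit is still at most two, a contradiction.
\end{proof}

Theorem~\ref{thm-edge} now follows by reserving two colors at an end of $e$, as Campos and Havet~\cite{CH} do when $G-e$ is planar.

\begin{proof}[Proof of Theorem~\ref{thm-edge}]
Let $e=uv$, and let $G'$ be a drawing of $G-e$ with at most one crossing. If there is a crossing, make $G'$ framed, with kite $X=abcd$.
Call a vertex \emph{close} if $X$ exists and the vertex lies in $X$ or is adjacent in $G'$ to all of $X$.

Suppose that $u$ is not close. Fix two colors of $L(u)$ and remove them from the lists of the neighbors of $u$ in $G'$. Theorem~\ref{thm-face} colors $G'-u$.
One of the two colors differs from the color of $v$, and we use it on $u$.

So we may assume that both $u$ and $v$ are close. One of them lies in $X$, since a graph with six vertices and one crossing has at most $13$ edges.
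Say $u=a$, and color $a$ and $b$. The graph $G'-\{a,b\}$ is plane, and the neighbors of $a$ and $b$ lie on one of its faces. Unless $v=b$, the vertex $v$ is one of them.
Even with the edge $e$ counted, the deficit is at most one, and Theorem~\ref{thm-pt} applies.
\end{proof}

A second consequence concerns $4$-cycles. We say that a cycle $w_1w_2w_3w_4$ of the skeleton \emph{wraps} a kite $a_1a_2a_3a_4$ if $a_1,\ldots,a_4$ are the only vertices on one
side of the cycle, and the neighbors of $a_i$ on the cycle are $w_i$ and $w_{i+1}$, with indices modulo four. This configuration also arises in~\cite{DLM}.
With lists of size five, Hall's theorem shows that an assignment $\varphi$ of colors to the cycle fails to extend to the kite exactly when
\begin{equation}\label{eq-bad}
\text{the four sets } L(a_i)\setminus\{\varphi(w_i),\varphi(w_{i+1})\} \text{ are equal and have size three.}
\end{equation}

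\begin{lemma}\label{lem-quad}
Let $G$ be framed with lists of size five, and suppose that every triangle of its skeleton $H$ bounds a face. Let $C$ be a $4$-cycle of $H$, and let $U$ be the set of
vertices on a side of $C$ that contains at most one kite. If some assignment of colors to $C$ does not extend to $U$, then $C$ wraps a kite with vertex set $U$.
\end{lemma}
\begin{proof}
We use induction on $|U|$. Let $C=w_1w_2w_3w_4$, and suppose that $x\in U$ is adjacent in $H$ to $w_1$, $w_2$ and $w_3$. Then $U\setminus\{x\}$ is the set of vertices on one side of
$C'=w_1xw_3w_4$. The vertex $x$ has an available color, so by induction $C'$ wraps a kite. Hence $x$ is not adjacent to $w_4$, and it has two available colors.
But once the other three vertices of $C'$ are colored, at most one color of $x$ satisfies~\eqref{eq-bad}. This is a contradiction.

So each vertex of $U$ has at most two neighbors on $C$ in $H$. Those that have one or two lie on the face of $G[U]$ containing $C$. By Theorem~\ref{thm-pt}, our side of $C$ contains a kite.
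If the kite has exactly one vertex on $C$, then Lemma~\ref{lem-four}, applied to the opposite vertex, colors $G[U]$. If it has more, then its vertices in $U$ lie on that face,
the deficit is at most two, and Theorem~\ref{thm-pt} applies.

Thus the kite is disjoint from $C$, and by Theorem~\ref{thm-face} each of its vertices has two neighbors on $C$. By Euler's formula, these eight edges cut the annulus between $C$ and the kite
into triangles. The triangles are faces, so $C$ wraps the kite.
\end{proof}

\section{$5$-choosability of graphs with three crossings}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
A graph containing $K_6$ is not $5$-choosable. For the converse, let $G$ be a $K_6$-free graph with $\crn(G)\le3$ that is not $L$-colorable, where all lists have size five.
Choose $G$ with as few vertices as possible. Then $G$ is connected, has minimum degree at least five, and has at least seven vertices.
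By Theorem~\ref{thm-dls}, $\crn(G)=3$. Fix a drawing with three crossings. By Theorem~\ref{thm-edge}, no edge is crossed twice.

Add uncrossed edges to obtain a framed drawing $G^+$ with three kites, such that all other faces of its skeleton $H^+$ are triangles.
For the moment we allow parallel edges, but no loops. The graph $G^+$ is not $L$-colorable. We do not assume that it is $K_6$-free.

\begin{claim}\label{cl-short}
The graph $G^+$ is simple, and every triangle of $H^+$ bounds a face. Every chordless $4$-cycle of $H^+$ is a kite or wraps a kite.
\end{claim}
\begin{proof}
Let $C$ be a cycle of $H^+$ of length at most four with vertices on both sides. Let $U$ be the set of vertices on a side containing at most one kite.
By minimality $G-U$ has an $L$-coloring, and its restriction to $C$ does not extend to $U$ in $G^+$. By Lemmas~\ref{lem-triangle}, $C$ has length four.
Hence $H^+$ is simple and its triangles bound faces. In particular, no kite has a chord in $H^+$, so $G^+$ is simple.
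Now Lemma~\ref{lem-quad} shows that $C$ wraps a kite. A chordless $4$-cycle with no vertex on one side bounds a face, so it is a kite.
\end{proof}

\begin{claim}\label{cl-wrap}
Suppose that $C=w_1w_2w_3w_4$ wraps a kite. Then each $w_i$ has a \emph{bad color} such that a coloring of $C$ extends to the kite whenever some $w_i$ avoids its bad color.
Moreover, no vertex of $C$ lies in a wrapped kite.
\end{claim}
\begin{proof}
Let $a_1a_2a_3a_4$ be the kite, and suppose that $L(a_1)=L(a_2)$. Delete the vertices of the kite from $G^+$ and add the edge $w_1w_3$, if it is missing.
The resulting graph has two crossings, so it has an $L$-coloring $\varphi$. Since $\varphi(w_1)\ne\varphi(w_3)$, condition~\eqref{eq-bad} fails and $\varphi$ extends to $G^+$, a contradiction.
By symmetry, $L(a_i)\ne L(a_{i+1})$ for all $i$. Choose the bad color of $w_i$ from $L(a_i)\setminus L(a_{i+1})$. If~\eqref{eq-bad} holds, then this set equals $\{\varphi(w_i)\}$, which proves the first part.

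Suppose that $w_i$ lies in a wrapped kite $X'$. It has only two neighbors outside $X'$, and these are $a_{i-1}$ and $a_i$. So $w_{i-1}$ and $w_{i+1}$ lie in $X'$, and repeating the argument gives $V(X')=V(C)$.
Then $G^+$ has only these eight vertices and only two kites, a contradiction.
\end{proof}

Delete the vertices of all wrapped kites from $G^+$. Let $G'$ be the resulting framed drawing and $H$ its skeleton. Then $H$ has exactly three faces of length four, which we call \emph{spots},
and its other faces are triangles. A spot is either a kite of $G'$ or \emph{hollow}, meaning that it wraps a kite in $G^+$.
By Claim~\ref{cl-short}, every triangle of $H$ bounds a face, and every $4$-cycle of $H$ other than a spot has a chord. Every vertex in no spot has degree at least five in $H$.

From now on we work in $G'$, and $X_1$, $X_2$, $X_3$ denote the spots in any order. A \emph{link} of $X_1$ and $X_2$ is a properly colored set $S$ such that
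\begin{itemize}
\item $H[S]$ is connected, $S$ contains two consecutive vertices of each of $X_1$ and $X_2$, and $S$ does not contain all of $X_3$;
\item for $i\in\{1,2\}$, if $X_i$ is hollow, then one of its vertices has a color other than its bad color for $X_i$, or is uncolored and has had that color removed from its list; and
\item every uncolored vertex has at least three available colors.
\end{itemize}

\begin{claim}\label{cl-link}
If $S$ is a link of $X_1$ and $X_2$, then $X_3$ is a kite disjoint from $S$, and each of its vertices has exactly three available colors.
\end{claim}
\begin{proof}
Let $F$ be the face of $G'-S$ containing $S$. By Claim~\ref{cl-wrap}, kites wrapped by $X_1$ or $X_2$ can be colored last.

Suppose that $X_3$ is a kite meeting $S$, so that $G'-S$ is plane. By Observation~\ref{obs-face}, a vertex that has lost a color and is not on $F$ is opposite in $X_3$ to the only vertex of $S\cap X_3$.
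It has lost just one color and has a neighbor on $F$. So Lemma~\ref{lem-four} or Theorem~\ref{thm-pt} completes the coloring, a contradiction.

In the other cases, every vertex with fewer than five available colors is on $F$. If $X_3$ is hollow, put its kite back. The vertices of this kite have at most two neighbors in $S$ each, and one of them has at most one.
So Theorem~\ref{thm-face} completes the coloring. Hence $X_3$ is a kite disjoint from $S$, and the claim follows from Theorem~\ref{thm-face}.
\end{proof}

\begin{claim}
No two spots share an edge.
\end{claim}
\begin{proof}
Suppose that $X_1$ and $X_2$ share an edge $ab$. Color $a$ avoiding its bad colors for $X_1$ and $X_2$, and then color $b$. This is a link.
By Claim~\ref{cl-link}, $X_3$ is a kite whose vertices are all adjacent to both $a$ and $b$.
The edge $ab$ lies in no triangle of $H$, so each of these four vertices is joined to $a$ or $b$ by a diagonal of $X_1$ or $X_2$.
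Hence all three spots are kites, and they lie in the copy of $K_6$ on $V(X_3)\cup\{a,b\}$. The nine uncrossed edges of this copy form a connected plane graph with five faces,
namely the three kites and two triangles. These triangles bound faces of $H^+$, so $G$ has six vertices, a contradiction.
\end{proof}

It follows that all spots are regular. By Observation~\ref{obs-opp}, two spots cannot share two opposite vertices, so they share at most one vertex.

\begin{claim}
The spots are pairwise disjoint.
\end{claim}
\begin{proof}
Suppose that $X_1=abcd$ and $X_2=ab'c'd'$. By Observation~\ref{obs-opp}, we may assume that $bb'\notin E(H)$. The spot $X_3$ does not contain both $b$ and $b'$,
as they would be opposite vertices adjacent to $a\notin V(X_3)$. So $b$ and $b'$ are not adjacent in $G'$.

Let $t\ne a$ be a common neighbor of $b$ and $b'$. If both $tb$ and $tb'$ are in $H$, then the cycle $abtb'$ has the chord $at$, and so $t=y_{ab}$.
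Otherwise $t$ is $d$, $d'$, or the vertex opposite to $b$ or $b'$ in $X_3$. So there are at most four such vertices.
Since $6\cdot4<25$, Lemma~\ref{lem-pair} colors $b$ and $b'$ so that every vertex other than $a$ loses at most one color.
Then color $a$ avoiding its bad colors for $X_1$ and $X_2$. This is a link.

By Claim~\ref{cl-link}, $a$ lies outside $X_3$ and is adjacent to all of its vertices. At most two of these edges are in $H$, so the other two are $ac$ and $ac'$.
Let $t\ne c'$ be a neighbor of $c$ along $X_3$. It is adjacent in $H$ to both $a$ and $c$, so it lies in $X_1$ by Observation~\ref{obs-opp}.
Thus $X_1$ and $X_3$ share two vertices, a contradiction.
\end{proof}

\begin{claim}
No edge joins two distinct spots.
\end{claim}
\begin{proof}
Suppose that $aa'$ is an edge, where $X_1=abcd$ and $X_2=a'b'c'd'$. By Observation~\ref{obs-opp}, we may assume that $ba'$ and $ab'$ are not edges.
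Let $S=\{b,a,a',b'\}$, and let $h$ be the number of kites among $X_1$ and $X_2$.

Remove the bad color from $L(b)$ if $X_1$ is hollow, and from $L(a')$ if $X_2$ is hollow. As $X_1$ is regular, the only possible common neighbors of $b$ and $a'$ in $H$ are $a$ and $y_{ab}$.
The diagonals $bd$ and $a'c'$ give at most $h$ more. For $h=0,1,2$, the inequality in Lemma~\ref{lem-pair} reads $12<16$, $18<20$ and $24<25$.
So we can color $b$ and $a'$ so that every vertex loses at most one color.

Now $a$ and $b'$ have at least four available colors each, and their uncolored common neighbors are among $y_{a'b'}$, $c$ and $d'$.
Apply Lemma~\ref{lem-pair} to $a$, $b'$ and those of their uncolored common neighbors that have already lost a color. Since $4\cdot3<16$, this makes $S$ a link.

By Claim~\ref{cl-link}, each vertex of $X_3$ has at least two neighbors in $S$. By Observation~\ref{obs-opp}, each vertex of $S$ has at most two neighbors in $X_3$. Therefore
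\begin{equation}\label{eq-apex}
S \text{ consists of the four apexes of } X_3.
\end{equation}
The adjacent apexes $a'$ and $b'$ have a common neighbor $z$ in $X_3$, as otherwise they would form a chordless $4$-cycle with an edge of $X_3$. So $z=y_{a'b'}$ is an apex of $X_2$.
The vertex $z'$ opposite to $z$ in $X_3$ is adjacent to neither $a'$ nor $b'$, and hence it is adjacent to $a$.

Repeat the construction with the edge $az'$ between $X_1$ and $X_3$. We obtain a set consisting of two vertices of $X_1$, the vertex $z'$ and a neighbor of $z'$ along $X_3$.
By~\eqref{eq-apex}, this set consists of the four apexes of $X_2$. But it does not contain $z$, a contradiction.
\end{proof}

Choose $X_1$ and $X_2$ at the smallest possible distance $m\ge2$. Let $p_0\ldots p_{m-2}$ be an initial segment of a shortest path from $X_1$ to $X_2$.
Apply Lemma~\ref{lem-end}(i) to $X_2$ and $q=p_{m-2}$. This gives a vertex $p_{m-1}=p$ and a labeling $X_2=abcd$. By the choice of $m$, none of $p_1,\ldots,p_{m-1}$ lies in a spot.
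Label $X_1=a'b'c'd'$ so that $a'=p_0$ and $b'$ is not adjacent to $p_1$. We turn $S=\{b',p_0,\ldots,p_{m-1},a,b\}$ into a link.

If $X_1$ is hollow, remove the bad color from $L(b')$. Apart from $a'$, the only possible common neighbors of $b'$ and $p_1$ are $y_{a'b'}$ and $d'$.
By Lemma~\ref{lem-pair}, we can color $b'$ and $p_1$ so that every vertex other than $a'$ loses at most one color. Then color $a'$.
The deficit is zero, and every tight vertex is adjacent to $a'$ and to one of $b'$ and $p_1$. Moreover, at this point the following holds.

\begin{claim}\label{cl-start}
If $x$ is a neighbor of $p_1$ at distance two from $X_1$, then every tight neighbor of $x$ is adjacent to both $p_0$ and $p_1$.
\end{claim}
\begin{proof}
For such a neighbor $t$, the cycle $p_0p_1xt$ lies in $H$ and is not a spot. So it has a chord, which can only be $p_1t$.
\end{proof}

Suppose that $m=2$, so that $q=p_0$ and $p=p_1$. Claim~\ref{cl-start} applies to $x=a$, and in case (B) also to $x=b$.
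In case (A) we may exchange $b$ and $d$, so by Observation~\ref{obs-opp} we may assume that $b$ is not adjacent to $y_{a'b'}$.
Then no neighbor of $b$ is adjacent to both $a'$ and $b'$. In both cases, every tight neighbor of $a$ or $b$ is adjacent to $q$ and $p$.

Suppose that $m\ge3$, and color $p_2,\ldots,p_{m-1}$ in order. When we reach $p_i$, it has at least four available colors, and each of its tight neighbors is adjacent to $p_{i-2}$ and $p_{i-1}$.
This holds by Claim~\ref{cl-start} for $i=2$, and because the path is shortest for $i\ge3$. By Observation~\ref{obs-path}, each $p_i$ can be colored safely.
The only colored vertices within distance two of $X_2$ are then $q$ and $p$. So again every tight neighbor of $a$ or $b$ is adjacent to both of them.

In either case, Lemma~\ref{lem-end}(ii) colors $a$ and $b$ safely. If $X_2$ is hollow, then $b$ is the only colored neighbor of $c$, and we remove the bad color from $L(c)$. Now $S$ is a link.

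No vertex of $X_1$ or $X_2$ has a neighbor in $X_3$. If $p_i$ has one, then the choice of $m$ gives $i+1\ge m$ and $m-i+1\ge m$, so $i=1$.
Thus every vertex of $X_3$ has at least four available colors. This contradicts Claim~\ref{cl-link} and completes the proof.
\end{proof}

\end{document}
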